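\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\e{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dive{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\bfj{\mathbf{1}}
\def\real{\mathbb{R}}
\def\AA{\mathbf{A}}
\def\BB{\mathbf{B}}
\def\Kcal{\mathcal{K}}
\def\Wcal{\mathcal{W}}
\def\Tcal{\mathcal{T}}
\def\nas{\nabla_s}
\def\io{\int_{\Omega}}
\def\hx{\hat x}
\def\vt{\vartheta}
\def\loc#1{[\![#1]\!]}
\def\mean#1{\langle #1\rangle}
\def\be{\begin{equation}\label}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Nonsolvability of a three-dimensional thermoviscoelastic problem with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
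\maketitle

\begin{abstract}
The momentum and energy balance equations of a Kelvin--Voigt solid with thermal expansion need not have a global weak solution when the specific heat and the heat conductivity are constant. For an open set of homogeneous anisotropic materials filling a convex container with a sharp conical tip and a frictionless insulated wall, we find Lipschitz initial data and an arbitrarily small square integrable volume force for which the viscous dissipation becomes infinite in finite time. The same happens in a clamped ball made of a radially oriented material.
\end{abstract}

\section*{Introduction}

In a viscoelastic solid, heat is turned into motion by thermal expansion, and motion is turned back into heat by viscosity. The total energy does not control how often this exchange takes place, and so it gives no bound for the accumulated viscous dissipation. The dissipation, however, is a source term in the heat equation, and it has to be integrable for a weak solution to exist.

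Global solutions are known in one space dimension \cite{dh} and for small data \cite{sh}. For large data in three dimensions, the missing bound has been obtained from additional constitutive assumptions. Albers, Krej\v c\'{\i}, and Rocca \cite{akr}, in their analysis of unsaturated flow in a thermoviscoelastoplastic solid, follow \cite{rr} and require a superlinearly growing heat conductivity. Other authors weaken the thermal stress or let the specific heat grow, see \cite{bg,pz,rou}. For linear viscosity, for example, the specific heat in \cite{rou} grows with an exponent larger than $1/2$. The classical system with constant coefficients has remained outside this theory. Winkler \cite{win} has recently constructed generalized solutions for it in smooth clamped bodies. They may contain a defect measure, they satisfy the heat equation as a renormalized inequality, and their dissipation is not known to be finite. Blow-up of the temperature was proved in \cite{win2} for a one-dimensional model with temperature dependent coefficients.

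It is therefore natural to ask whether the growth assumptions are only technical. We show that they cannot be dropped in general. Theorem \ref{t1} gives an example in which all coefficients are constant, there is no heat supply, the force and the initial data are at least as regular as those admitted in \cite{akr}, and no global weak solution exists. As far as we know, neither nonexistence nor blow-up has been proved before for this system. The material is anisotropic, and the body has a conical point and a frictionless wall. In Theorem \ref{t2} the body is a clamped ball, at the price of a position dependent orientation of the material. The case of a homogeneous material in a smooth domain, in particular the isotropic one, is not settled here, nor is the case without a volume force.

The main observation is that a thin cone carries a stationary hot spot, in which the heat conducted away from the tip is returned to it as mechanical power. A hot spot of radius $\lambda$ dissipates at the rate $1/\lambda$. We let $\lambda$ shrink to zero so slowly that $\int \mathrm{d}t/\lambda=\infty$, and so fast that the elastic stresses remain a perturbation. The main difficulty is to satisfy the heat equation exactly. This is achieved by a feedback which acts on the temperature through the velocity and costs only a square integrable force.

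Building a singularity from a rescaled stationary state and successive corrections is a known strategy, see \cite{hv,kst}. So is the use of a force from the natural class \cite{abc}, of corners \cite{ej}, and of radially oriented coefficients \cite{dg} in counterexamples. Our uniqueness proof is a variant of the relative entropy method, cf.~\cite{cmt,fn}.

The text is arranged in the following way. Section \ref{mod} presents the model, and Section \ref{rad} collects identities for radial fields, including an explicit hot spot. The hypotheses and theorems are stated in Section \ref{mai}. In Section \ref{sta} we solve the stationary problem in a thin cone. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{pt1} and \ref{pt2}.

\section{The model}\label{mod}

Let the body occupy a bounded domain $\Omega\subset\real^3$ with outward normal $n$. We use the notation
\begin{description}
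\item $u(x,t)$ ... displacement, with velocity $v=u_t$ and strain $\nas u=\frac12(\nabla u+\nabla u^T)$;
\item $\theta(x,t)$ ... absolute temperature;
\item $\sigma(x,t)$ ... stress tensor.
\end{description}
The constitutive law is
\be{e1}
\sigma=\BB\nas u_t+\AA\nas u-(\theta-\theta_c)\beta\,,
\ee
where $\BB$ and $\AA$ are symmetric positive definite fourth order tensors of viscosity and elasticity, the symmetric matrix $\beta$ describes the thermal stress, and $\theta_c\ge0$ is a reference temperature. The balance equations for momentum and energy read
\begin{align}
\rho u_{tt}&=\dive\sigma+g\,,\label{e2}\\
c_0\theta_t&=\kappa\Delta\theta+\BB\nas u_t:\nas u_t-\theta\beta:\nas u_t\,,\label{e3}
\end{align}
with positive constants $\rho$, $c_0$, $\kappa$ and a volume force $g$. This is the system of \cite{win} with constant specific heat and no heat supply. For isotropic $\BB$ and $\beta$, it describes the solid matrix of \cite{akr} without fluid and plasticity, and with constant conductivity. We prescribe
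\be{ini}
u(x,0)=0\,,\quad u_t(x,0)=u^1(x)\,,\quad\theta(x,0)=\theta^0(x)\,,
\ee
and the conditions of a rigid, frictionless, insulated wall
\be{bou}
u\cdot n=0\,,\quad(\sigma n)\times n=0\,,\quad\nabla\theta\cdot n=0\quad\mbox{on }\partial\Omega\,.
\ee

For $s>0$, the functions
\be{scal}
\frac{s}{\kappa}\,u\Big(\frac xs,\frac t{s^2}\Big),\quad\frac1{\kappa s^2}\,\theta\Big(\frac xs,\frac t{s^2}\Big),\quad\frac1{\kappa s^3}\,g\Big(\frac xs,\frac t{s^2}\Big)
\ee
satisfy the same system in $s\Omega$, with $\kappa,c_0,\AA,\theta_c$ replaced by $1$, $c_0/\kappa$, $\AA/s^2$, $\theta_c/(\kappa s^2)$. The space-time $L^2$ norm of the force scales as $s^{-1/2}$, so that a square integrable force is a subcritical perturbation.

\section{Radial fields}\label{rad}

We write $r=|x|$ and $\hx=x/r$. Scalar, vector, and tensor fields are called radial if they have the form $\psi(r)$, $f_1(r)\hx$, and $F_1(r)\,\hx\otimes\hx+F_2(r)(\bfj-\hx\otimes\hx)$, respectively.

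\subsection{An explicit hot spot}

For a unit vector $e$ and a symmetric matrix $\e$ put
\be{mat}
\BB_e\e=3\e-2(\e e\cdot e)\,e\otimes e\,,\qquad\beta_e=\bfj-2\,e\otimes e\,.
\ee
This is a transversely isotropic material with axis $e$, and $\BB_e\e:\e\ge|\e|^2$. If $w=z(r)x$ and $\psi=\psi(r)$, then $\tau=\BB_{\hx}\nas w-\psi\beta_{\hx}$ is radial. In terms of $S=rz'-z+\psi$, its components are $\tau_1=2z+S$ and $\tau_2=2z+rz'-S$. Hence,
\be{r1}
\tau\hx=(2z+S)\hx\,,\qquad\dive\tau=\Big(\tau_1'+\frac2r(\tau_1-\tau_2)\Big)\hx=\Big(S'+\frac4rS\Big)\hx\,.
\ee
For $S=0$ we get $\dive\tau=0$ and $\nabla\psi+\tau w=(2z^2-z'')x$. The function $y=3(1+r)^{-2}$ solves $y''=2y^2$. Therefore the pair $U_*=(v_*,\theta_*)$ and the stress $\sigma_*$ given by
\be{r2}
v_*=\frac{3x}{(1+r)^2}\,,\qquad\theta_*=\frac{3(1+3r)}{(1+r)^3}\,,\qquad\sigma_*=\BB_{\hx}\nas v_*-\theta_*\beta_{\hx}
\ee
satisfy
\be{r3}
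\dive\sigma_*=0\,,\qquad\nabla\theta_*+\sigma_*v_*=0\,,\qquad\sigma_*\hx=2y\hx\,.
\ee

\subsection{The radial projection in a cone}

We fix once and for all a bounded convex domain $\omega\subset\real^2$ with $C^\infty$ boundary, which contains $0$ and is not a disc. For $\delta>0$ let
$$
\Kcal=\Kcal_\delta=\{x\in\real^3:\ x_3>0,\ (x_1,x_2)\in\delta x_3\,\omega\}\,.
$$
A vector field on $\Kcal$ or $\Omega$ is \emph{tangential} if its normal component vanishes on the boundary. It is convenient to include the natural boundary conditions in the divergence. For a symmetric tensor field $F$ and a vector field $j$, we write $\Div F=f$ and $\Div j=h$ if
$$
\int F:\nas\phi\dd x=-\int f\cdot\phi\dd x\,,\qquad\int j\cdot\nabla\zeta\dd x=-\int h\zeta\dd x
$$
for all tangential $\phi$ and all $\zeta$ which are Lipschitz, have bounded support, and vanish near $0$. For smooth $\chi$ and locally Lipschitz tangential $w$ we have
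\be{r4}
\Div(\chi F)=\chi\Div F+F\nabla\chi\,,\qquad\Div(Fw)=F:\nas w+w\cdot\Div F\,.
\ee
In $\Kcal$, the operators $\Div$ and $\dive$ agree on radial tensors and on vector fields parallel to $x$.

Let $\mean{\psi}(r)$ be the mean value of $\psi$ over $\Kcal\cap\{|x|=r\}$. The orthogonal projection $\Pi$ onto radial fields is given by $\Pi\psi=\mean\psi$ for scalars, by $f_1=\mean{f\cdot\hx}$ for vectors, and by $F_1=\mean{F\hx\cdot\hx}$, $F_2=\frac12\mean{F:\bfj-F\hx\cdot\hx}$ for tensors. It commutes with $\BB_{\hx}$ and with multiplication by radial fields. Moreover,
\be{r5}
\Pi\nabla\psi=\nabla\Pi\psi\,,\qquad\Pi\nas w=\nas\Pi w\quad\mbox{for tangential }w\,.
\ee
Indeed, $(\nas w)\hx\cdot\hx=\partial_r(w\cdot\hx)$. The remaining part of $\dive w$ is $2w\cdot\hx/r$ plus a surface divergence, whose mean value is zero because $w$ is tangential. By \eqref{r5}, $\Pi$ commutes with $\Div$.

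\section{Main results}\label{mai}

Put $V=\{\phi\in W^{1,2}(\Omega;\real^3):\phi\cdot n=0\mbox{ on }\partial\Omega\}$. By a \emph{weak solution} of \eqref{e1}--\eqref{bou} on $(0,T)$ we mean a pair $(u,\theta)$ such that
$$
u\in W^{1,2}(0,T;V)\,,\quad u_{tt}\in L^2(0,T;V^*)\,,\quad 0\le\theta\in L^2(\Omega\times(0,T))\cap L^1(0,T;W^{1,1}(\Omega))\,,
$$
$u(0)=0$, $u_t(0)=u^1$, and for all $\phi\in V$, $\zeta\in W^{1,\infty}(\Omega)$, and a.\,e. $t$ we have
\begin{align}
\rho\langle u_{tt},\phi\rangle_{V^*,V}+\io\sigma:\nas\phi\dd x&=\io g\cdot\phi\dd x\,,\label{w1}\\
c_0\io(\theta(t)-\theta^0)\zeta\dd x+\int_0^t\!\!\io\kappa\nabla\theta\cdot\nabla\zeta\dd x\dd t'&=\int_0^t\!\!\io(\BB\nas u_t-\theta\beta):\nas u_t\,\zeta\dd x\dd t'.\label{w2}
\end{align}
The square integrability of $\nas u_t$ and $\theta$ is what makes the last integral meaningful. This is much less regularity than the solutions in \cite{akr} have.

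\begin{hypothesis}\label{h1}
The numbers $\rho,c_0,\kappa>0$, $\theta_c\ge0$ and the symmetric positive definite tensor $\AA$ are arbitrary constants. For some $\delta>0$, the following holds.
\begin{itemize}
\item[{\rm(i)}] $\Omega$ is a bounded convex domain which coincides with $\Kcal_\delta$ in a neighborhood of $0$, and $\partial\Omega\setminus\{0\}$ is of class $C^\infty$.
\item[{\rm(ii)}] $\BB$ and $\beta$ are constant and symmetric, and $|\BB-\BB_e|+|\beta-\beta_e|\le\delta$ for $e=(0,0,1)$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t1}
There exists $\delta_0>0$, depending only on $\omega$, with the following property. Let Hypothesis \ref{h1} hold with $\delta\le\delta_0$, and let $\eta>0$. Then there exist $T\in(0,\eta)$, a force $g$ with $\|g\|_{L^2(\Omega\times(0,T))}<\eta$, and Lipschitz initial data $u^1\in V$ and $\theta^0$ with $\inf\theta^0>0$, such that
\begin{itemize}
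\item[{\rm(i)}] on each interval $(0,T')$ with $T'<T$, Problem \eqref{e1}--\eqref{bou} has exactly one weak solution, and $\theta$, $\nabla u_t$ are bounded there;
\item[{\rm(ii)}] as $t\nearrow T$, this solution satisfies, up to positive constant factors from above and below,
$$
\sup_\Omega\theta\asymp\frac1{(T-t)^2\log^2(T-t)}\,,\qquad\io|\nas u_t|^2\dd x\asymp\frac1{(T-t)\,|\log(T-t)|}\,;
$$
\item[{\rm(iii)}] Problem \eqref{e1}--\eqref{bou} has no weak solution on $(0,T)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
The conclusion of Theorem \ref{t1} also holds if $\Omega$ is a ball centered at $0$, $\BB=\BB_{\hx}$, $\beta=\beta_{\hx}$, the tensor $\AA$ is isotropic, and the body is clamped, that is, $V=W^{1,2}_0(\Omega;\real^3)$.
\end{theorem}

For a superlinearly growing conductivity, the a priori Estimates 5--7 of \cite{akr} bound the dissipation in terms of the data. They use neither isotropy, nor homogeneity, nor smoothness of the boundary. The behavior in (ii) is thus excluded, for the same bodies and data, as soon as the growth condition of \cite{akr} is imposed.

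In the proof of Theorem \ref{t1}, $\delta$ is always assumed small. We denote by $C$ positive constants which depend only on $\omega$, and in particular not on $\delta$. We fix a smooth function $d=d(r)$ with $0\le d'\le1$, $d=r$ for $r\le2$, and $d=3$ for $r\ge4$. Using \eqref{scal} with $s$ large, we may assume that $\kappa=1$, $\theta_c\le1$, that $\Omega$ coincides with $\Kcal$ for $r<5$, and that $\partial\Omega$ near any point $x\ne0$, magnified by $1/(\delta d(x))$, is smooth with bounds depending only on $\omega$.

\section{The stationary problem}\label{sta}

In a thin cone, the constant tensors $\BB,\beta$ differ from $\BB_{\hx},\beta_{\hx}$ by at most $C\delta$. We show that the hot spot \eqref{r2} survives this perturbation.

\subsection{Three auxiliary problems}

We work either in $\Omega$ with $d$ as above, or in $\Kcal$, where we put $d=r$. Let $Z(x)$ be the intersection of the domain with the ball of radius $\delta d(x)$ centered at $x$, and put
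$$
\loc F(x)=\sup_{Z(x)}|F|+(\delta d(x))^{1/2}\sup_{x',x''\in Z(x)}\frac{|F(x')-F(x'')|}{|x'-x''|^{1/2}}\,.
$$
This local norm is submultiplicative. A \emph{weight} is a positive radial function $W$ with $d\,|\nabla W|\le10\,W$. In $\Kcal$, the bound $\loc F\le W$ implies $\loc{\Pi F}\le CW$, and
\be{s0}
\loc{\BB-\BB_{\hx}}+\loc{\beta-\beta_{\hx}}\le C\delta\,.
\ee

\begin{lemma}\label{l1}
Let $W$ be a weight, and let $\loc F+d|f|+\loc j\le W$. Consider the problems
\begin{itemize}
\item[{\rm(i)}] $\Div(\BB_{\hx}\nas w+F)=f$ in $\Kcal$, with $w$ tangential and $\Pi w=0$, where $\Pi F=0$, $\Pi f=0$;
\item[{\rm(ii)}] $\Div(\nabla w+j)=0$ in $\Kcal$, with $w$ scalar and $\Pi w=0$, where $\Pi j=0$;
\item[{\rm(iii)}] $\Div(\BB\nas w+F)=(\delta d)^{-2}w$ in $\Omega$, with $w$ tangential.
\end{itemize}
Each of them has a solution, depending linearly on the data, such that
\be{s1}
\loc{\nabla w}+(\delta d)^{-1}\loc w\le CW.
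\ee
It is unique among the solutions for which the left hand side of \eqref{s1} is bounded by some weight. In case {\rm(iii)} we also have $\|w\|_{L^2(\Omega)}\le C\|dF\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the bilinear form of the problem. We first show that
\be{s2}
\int\big(|\nabla\phi|^2+(\delta d)^{-2}|\phi|^2\big)\dd x\le C\,\mathfrak a(\phi,\phi)
\ee
for $\phi$ satisfying the constraints imposed on $w$. In case (ii), this is Poincar\'e's inequality on the spherical sections. In case (iii), it follows by summing Korn's inequalities over uniformly Lipschitz sets of diameter comparable to $\delta d$ with bounded overlap.

In case (i), we cut $\Kcal$ into the cells $(1+\delta)^i<r<(1+\delta)^{i+1}$. After magnification and translation, each cell is the image of $\omega\times(0,1)$ under a diffeomorphism which tends to the identity in $C^1$ as $\delta\to0$. Suppose that \eqref{s2} does not hold on the cells with a constant independent of small $\delta$. Korn's inequality on $\omega\times(0,1)$ and compactness then give a nonzero infinitesimal rigid motion which is tangent to $\partial\omega\times(0,1)$ and whose third component has mean value zero. For each $x_3$, its first two components generate planar rigid motions preserving $\omega$. They vanish because $\omega$ is not a disc. The third component is then constant, hence zero, which is a contradiction.

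For data with bounded support vanishing near $0$, we solve the problems by the Lax--Milgram lemma. In cases (i) and (ii), the equation then also holds for radial test functions by \eqref{r5}. Let $E>0$ be a bounded function, radial in cases (i) and (ii), with $\delta d\,|\nabla E|\le\gamma E$. Since
$$
|\mathfrak a(w,E^2w)-\mathfrak a(Ew,Ew)|\le C\int|\nabla E|^2|w|^2\dd x\,,
$$
testing with $E^2w$ and using \eqref{s2} yields, for a small fixed $\gamma>0$,
\be{s3}
\int E^2\big(|\nabla w|^2+(\delta d)^{-2}|w|^2\big)\dd x\le C\int E^2\big(|F|^2+|\delta d f|^2+|j|^2\big)\dd x\,,
\ee
where only the data of the problem in question appear. The choice $E=d$ gives the last assertion of the lemma.

Now fix $x_0$ and take $E=\exp(-\gamma\varrho)$. Here $\varrho=\delta^{-1}|\log(r/|x_0|)|$ in $\Kcal$, while in $\Omega$, $\varrho$ is the distance from $x_0$ in the metric $|\mathrm dx|/(\delta d)$. For $i\ge1$, the set $\{\varrho\le i\}$ has measure at most $Ci^3\exp(3\delta i)(\delta d(x_0))^3$, and $W\le\exp(10\delta i)W(x_0)$ there. For small $\delta$, the right hand side of \eqref{s3} is thus at most $C(\delta d(x_0))^3W(x_0)^2$.

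We magnify a neighborhood of $x_0$ by $1/(\delta d(x_0))$ and apply the local Schauder estimate for coercive systems in divergence form \cite{adn,gia}. It bounds the $C^{1,1/2}$ norm of the solution by its $W^{1,2}$ norm, the $C^{1/2}$ norms of $F,j$, and the supremum of $f$ on a larger set. In a frame adapted to the boundary, the conditions in (i) and (iii) are of Dirichlet type for one component and natural for the other two. The magnified boundaries and coefficients are uniformly smooth, and \eqref{s1} follows.

General data are treated by radial truncation, the solutions converging by \eqref{s3}. Since $E$ decays faster than any weight, \eqref{s3} also applies to the difference of two solutions and gives uniqueness.
\end{proof}

\subsection{The linearized problem}

For a pair $U=(w,\psi)$ of a velocity and a temperature we put
$$
\Sigma(U)=\BB\nas w-\psi\beta\,,\qquad Q(U)=\Sigma(U):\nas w\,.
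$$
Let $W_b=(1+r)^{b-2}$. We denote by $X_b$ the Banach space of pairs on $\Kcal$ with tangential $w$ and finite norm
$$
\|U\|_b=\sup_\Kcal\,W_b^{-1}\Big(\loc{\nabla w}+\loc{w/r}+\loc\psi+(1+r)^2\loc{\nabla\psi/r}\Big).
$$
We have $\|U_*\|_0\le C$. For $U\in X_b$, the function $\psi$ is Lipschitz near $0$, so that $\psi(0)$ is defined.

\begin{lemma}\label{l2}
There exists $\e_0>0$, depending only on $\omega$, with the following property. Let $\delta\le\e_0$, let $\bar U=(\bar v,\bar\theta)$ and $\tilde U$ satisfy $\|\bar U-U_*\|_0+\|\tilde U-U_*\|_0\le\e_0$, and let $b\in[-\frac34,\frac54]$. If
$$
\loc F+r|f|+(1+r)^2\loc{j/r}\le NW_b\,,\qquad|\psi^0|\le N\,,
$$
then there is a unique $U=(w,\psi)\in X_b$ such that
\be{s4}
\Div(\Sigma(U)+F)=f\,,\quad\Div\big(\nabla\psi+\Sigma(U)\bar v+\Sigma(\tilde U)w+j\big)=0\,,\quad\psi(0)=\psi^0,
\ee
and it satisfies $\|U\|_b\le CN$.
\end{lemma}

\begin{proof}
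Replace $\Sigma(U)$, $\bar v$, $\Sigma(\tilde U)$ in \eqref{s4} by $\BB_{\hx}\nas w-\psi\beta_{\hx}$, $v_*$, $\sigma_*$. By \eqref{s0}, this changes $F$ and $j$ by linear terms which satisfy the assumed bound with $N=C\e_0\|U\|_b$. By a Neumann series argument, it suffices to treat the modified problem. It commutes with $\Pi$ and splits into two parts.

For the part with $\Pi U=0$, suppose that $\loc\psi\le N'W_b$. Lemma \ref{l1}\,(i) gives $w$ with $\loc{\nabla w}+\loc{w/r}\le C(N+N')W_b$. Lemma \ref{l1}\,(ii) with the weight $rW_{b-2}$ then returns a new function $\psi$ with
$$
\loc{\nabla\psi}\le C(N+N')\,rW_{b-2}\,,\qquad\loc\psi\le C\delta(N+N')\,r^2W_{b-2}\le C\delta(N+N')W_b\,.
$$
This affine mapping is a contraction. Its fixed point is the unique solution, and $\psi(0)=0$.

For the radial part, write $w=z(r)x$ and $S=rz'-z+\psi$. By \eqref{r1}, the first equation has exactly one solution $S$ which is bounded near $0$, namely
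$$
S=-F_1+r^{-4}\int_0^r(2F_1+2F_2+sf_1)\,s^3\dd s\,,\qquad\loc S\le CNW_b\,.
$$
A radial divergence free vector field which is bounded near $0$ vanishes. The second equation therefore means that $\psi'+ry(4z+S)+j_1=0$. Put $z=z_S+\hat z$ with $z_S=-r\int_r^\infty Ss^{-2}\dd s$. Then $rz_S'-z_S=S$ and $\loc{z_S}\le CNW_b$, and the equation becomes
$$
\psi=\hat z-r\hat z'\,,\qquad\hat z''-\frac{12}{(1+r)^2}\,\hat z=J:=y(4z_S+S)+\frac{j_1}r\,,\qquad\loc J\le CNW_{b-2}\,.
$$
The homogeneous solutions are $(1+r)^{-3}$ and $(1+r)^4$, and the latter grows too fast. Hence,
$$
\hat z=\frac{c}{(1+r)^3}-\frac1{7(1+r)^3}\int_0^r(1+s)^4J\dd s-\frac{(1+r)^4}7\int_r^\infty\frac{J\dd s}{(1+s)^3}\,,
$$
where $c$ is determined by $\hat z(0)=\psi^0$. Since $b>-1$, we get $|\hat z|+(1+r)|\hat z'|+(1+r)^2\loc{\hat z''}\le CNW_b$, which implies the assertion.
\end{proof}

\subsection{The hot spot and its first corrector}

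For $U=(v,\theta)$ and $\lambda>0$ we put
$$
U^\lambda(x)=\big(\lambda^{-1}v(x/\lambda),\,\lambda^{-2}\theta(x/\lambda)\big)\,,\qquad\Lambda U=(\Lambda v,\Lambda\theta)=(v+x\cdot\nabla v,\ 2\theta+x\cdot\nabla\theta)\,,
$$
so that $\partial_\lambda U^\lambda=-\lambda^{-1}(\Lambda U)^\lambda$. The quantity
$$
|U|_\sharp=\loc{\nabla v}+\loc{v/r}+\loc\theta+r|\nabla\theta|
$$
satisfies $|U|_\sharp\le\|U\|_bW_b$ and $|U^\lambda|_\sharp(x)=\lambda^{-2}|U|_\sharp(x/\lambda)$. We call $U$ \emph{stationary} if $v$ is tangential, $\Div\Sigma(U)=0$, and $\Div\nabla\theta+Q(U)=0$.

\begin{proposition}\label{p1}
There exist stationary pairs $U_0=(v_0,\theta_0)$ and $U_\infty=(v_\infty,\theta_\infty)$ in $\Kcal$ such that for all $\lambda>0$
\be{s5}
\|U_0-U_*\|_0\le C\delta\,,\quad\loc{\Lambda v_0/r}+\loc{\Lambda\theta_0}\le CW_{-3/4}\,,\quad|U_0^\lambda-U_\infty|_\sharp\le C\lambda^{3/4}r^{-11/4}.
\ee
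Furthermore, there exists $U_1=(v_1,\theta_1)\in X_{5/4}$ such that
\be{s6}
\Div\Sigma(U_1)=\rho\Lambda v_0\,,\qquad\Div\nabla\theta_1+\Sigma(U_1):\nas v_0+\Sigma(U_0):\nas v_1=c_0\Lambda\theta_0\,.
\ee
\end{proposition}

\begin{proof}
By \eqref{r4}, the stationary heat equation can be written as $\Div(\nabla\theta+\Sigma(U)v)=0$. In view of \eqref{r3}, the pair $U_0=U_*+U$ with $U=(w,\psi)$ is stationary if $U$ solves \eqref{s4} with $\bar U=\tilde U=U_*$, $f=0$, $\psi^0=0$, and
$$
F=\Sigma(U_*)-\sigma_*\,,\qquad j=Fv_*+\Sigma(U)w\,.
$$
We have $\loc F\le C\delta W_0$, and the last term of $j$ is a bounded quadratic expression in $U\in X_0$. Lemma \ref{l2} with $b=0$ and the contraction principle give a solution with $\|U\|_0\le C\delta$.

For $s$ in a fixed neighborhood of $1$, the pair $U_0^s$ is also stationary and close to $U_*$ in $X_0$. The difference $U_0^s-U_0\in X_0$ solves \eqref{s4} with $\bar U=U_0^s$, $\tilde U=U_0$, $\psi^0=3(s^{-2}-1)$, and $F,f,j$ equal to zero. This problem has a solution in $X_{-3/4}\subset X_0$, and only one solution in $X_0$. Hence,
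$$
\|U_0^s-U_0\|_{-3/4}\le C|s-1|\,.
$$
Dividing by $|s-1|$ and letting $s\to1$ we obtain the second bound in \eqref{s5}. By scaling, we also have $|U_0^{s\lambda}-U_0^\lambda|_\sharp\le C|s-1|\lambda^{3/4}r^{-11/4}$. Summing a geometric series, we see that $U_0^\lambda$ converges away from the origin, as $\lambda\to0$, to a stationary pair $U_\infty$, and that the third bound holds.

Finally, put $q=c_0\Lambda\theta_0+\rho\Lambda v_0\cdot v_0$ and $j(x)=-x\int_0^1q(sx)s^2\dd s$. Then $\Div j=-q$. Since $11/4<3$, both $\loc q$ and $\loc{j/r}$ are bounded by a multiple of $(1+r)^{-11/4}$. Let $U_1$ solve \eqref{s4} with this $j$ and with $b=5/4$, $\bar U=\tilde U=U_0$, $F=0$, $f=\rho\Lambda v_0$, $\psi^0=0$. Then \eqref{s6} follows from \eqref{r4}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pt1}

We first show that a bounded solution excludes all other weak solutions. We then construct a solution which is bounded before time $T$ and has infinite dissipation on $(0,T)$.

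\subsection{Uniqueness}

\begin{proposition}\label{p2}
Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be weak solutions on $(0,T')$ with the same data. If $\tilde\theta$ and $\nas\tilde u_t$ are bounded, then the two solutions coincide.
\end{proposition}

\begin{proof}
Put $z=\theta-\tilde\theta$, $\tilde\e=\nas\tilde u_t$, and $\e=\nas u_t-\tilde\e$. Then $z$ solves, in the sense of \eqref{w2}, the Neumann problem $c_0z_t-\Delta z=f$, $z(0)=0$, with
$$
f=\BB\e:\e-z\beta:\e+(2\BB\tilde\e-\tilde\theta\beta):\e-z\beta:\tilde\e\ \in L^1(\Omega\times(0,T'))\,.
$$
Let $N=1+\sup\tilde\theta$, so that $z\ge1-N$. On $[1-N,\infty)$ we put
$$
h(z)=\frac z{z+N}\,,\qquad\Phi(z)=\int_0^zh(z')\dd z'=z-N\log\Big(1+\frac zN\Big),
$$
and we extend $h$ by a constant to the left. We claim that for a.\,e. $t$
\be{u1}
c_0\io\Phi(z(t))\dd x\le\int_0^t\!\!\io h(z)f\dd x\dd t'.
\ee
Let $f_i\in L^2$ converge to $f$ in $L^1$. The corresponding variational solutions $z_i$ satisfy \eqref{u1}, as we see by testing with $h(z_i)$. They converge in $C([0,T'];L^1(\Omega))$ because the Neumann heat semigroup is contractive in $L^1$, and it remains to identify the limit with $z$.

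In a bounded convex domain, solutions of the Neumann problem for the Poisson equation with bounded right hand side are Lipschitz \cite{maz}. The Neumann eigenfunctions, being bounded, are therefore admissible in \eqref{w2}, and $z$ and $\lim z_i$ have the same Fourier coefficients. These determine an $L^1$ function, since the semigroup is strongly continuous in $L^1$ and maps $L^1$ into $L^2$. This proves \eqref{u1}.

We test the difference of the equations \eqref{w1} with $(u-\tilde u)_t$, add \eqref{u1}, and omit the elastic energy. The result is
\begin{multline*}
\io\Big(\frac\rho2|u_t-\tilde u_t|^2+c_0\Phi(z)\Big)(t)\dd x\\
\le\int_0^t\!\!\io\Big((1-h(z))(z\beta:\e-\BB\e:\e)+K|h(z)|(|\e|+|z|)\Big)\dd x\dd t'
\end{multline*}
with a constant $K$. As $1-h=N/(z+N)>0$, Young's inequality bounds the last integrand by a multiple of
$$
(1-h)z^2+\frac{h^2}{1-h}+|hz|=\Big(N+\frac1N+1\Big)\frac{z^2}{z+N}\,.
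$$
On $[1-N,\infty)$, this is at most a multiple of $\Phi(z)$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{The rate of collapse}

The construction depends on a large number $M$ and a small number $R\in(0,1/4)$. These will be fixed first, then $\delta$, and finally the initial radius $\lambda_0$ of the hot spot. The constants $C$ are independent of all four. By $C'$ we denote constants which may depend on everything except $\lambda_0$, and by $o(1)$ quantities which tend to $0$ as $\lambda_0\to0$, uniformly in $x$ and $t$.

Let the radius $\lambda(t)$ be defined by
\be{c1}
\dot\lambda=-L\,,\quad L:=\log(1/\lambda)\,,\quad\lambda(0)=\lambda_0\,.
\ee
It reaches $0$ at a time $T=o(1)$. From $T-t=\int_0^\lambda\mathrm ds/\log(1/s)$ we get $\lambda\asymp(T-t)|\log(T-t)|$. In $\Omega\times[0,T)$ we put
\be{c2}
\ell=\lambda+d\,,\qquad\Wcal=\big(L^{1/2}\lambda^{1/3}\ell^{2/3}+\ell^{3/2}\big)^{-1}.
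\ee
The temperature and the strain rate will be of order $\ell^{-2}$, and their corrections of order $\Wcal$.

For each $t$, $\Wcal$ is a weight. It is nondecreasing in $t$ and nonincreasing in $r$, and $\ell^{3/2}\Wcal$ is nondecreasing in $r$. Moreover,
\be{c3}
C^{-1}\le\Wcal\le\ell^{-3/2}\le2\ell^{-2},\qquad\Div\nabla\Wcal\le\partial_r^2\Wcal\le C\ell^{-2}\Wcal\,.
\ee
The integral $\int_0^t\ell^{-2}\dd t'=\int_\lambda^{\lambda_0}(s+d)^{-2}\dd s/\log(1/s)$ is bounded both by $1/(\ell\log(1/\lambda_0))$ and, since $(s+d)^2\ge s^{4/3}\ell^{2/3}$, by $C\ell^{-2/3}\lambda^{-1/3}/L$. Hence,
\be{c4}
\int_0^t\ell^{-2}\dd t'\le o(1)\,\Wcal\,.
\ee
We also have $\io(\Wcal/d)^2\dd x\le C'/(\lambda L)$ and $\io\Wcal^2\dd x\le C'L$, so that
\be{c5}
\int_0^T\!\!\io\big(d^{-2}+L^2\big)\Wcal^2\dd x\dd t\le C'\int_0^{\lambda_0}\Big(\frac1{\lambda L^2}+L^2\Big)\dd\lambda=o(1)\,.
\ee

\subsection{Estimate 1: the approximate solution}

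Let $\chi$ be a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\chi_s=\chi(r/s)$. We define $U_a=(v_a,\theta_a)$ in $\Omega\times[0,T)$ by
\be{a1}
U_{\rm in}=U_0^\lambda+\lambda L\,U_1^\lambda\,,\qquad U_a=\chi_{\sqrt\lambda}\,U_{\rm in}+(\chi_1-\chi_{\sqrt\lambda})\,U_\infty+(1-\chi_1)\,(0,1)\,.
\ee
For $r\le3\sqrt\lambda$ we have $\lambda L|U_1^\lambda|_\sharp\le C'L\lambda^{3/8}\ell^{-2}$, and for $\sqrt\lambda/2\le r\le3$ we have $|U_0^\lambda-U_\infty|_\sharp\le C\lambda^{3/8}\ell^{-2}$. Together with \eqref{s5} and $\theta_*\ge3(1+r)^{-2}$, this gives for small $\lambda_0$
\be{a2}
\begin{gathered}
\loc{\nabla v_a}+\theta_a\le C\ell^{-2}\quad\mbox{and}\quad\theta_a\ge C^{-1}\ell^{-2}\quad\mbox{in }\Omega\,,\\
|\nabla(v_a-v_*^\lambda)|+|\theta_a-\theta_*^\lambda|\le C\delta\ell^{-2}\quad\mbox{for }r\le1\,.
\end{gathered}
\ee
Put $Y=(v_Y,\theta_Y)=U_{\rm in}-U_\infty$. With $\otimes_s$ denoting the symmetrized tensor product, we introduce the residuals
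\begin{gather*}
F_a=\BB\big(v_Y\otimes_s\nabla\chi_{\sqrt\lambda}+v_\infty\otimes_s\nabla\chi_1\big)-(1-\chi_1)\beta\,,\\
f_a=\rho\,\partial_tv_a-\Div(\Sigma(U_a)-F_a)\,,\qquad H_a=\Div\nabla\theta_a+Q(U_a)-c_0\partial_t\theta_a\,.
\end{gather*}
The divergences exist because $\Sigma(U_a)-F_a=\chi_1\Sigma(U_\infty)+\chi_{\sqrt\lambda}\Sigma(Y)$ and the cut-off functions are radial.

\begin{lemma}\label{l3}
For small $\lambda_0$ we have $\loc{F_a}+\ell^2|\partial_tF_a|+d|f_a|+\ell^2|H_a|\le C\Wcal$.
\end{lemma}

\begin{proof}
Since $\partial_tU_0^\lambda=(L/\lambda)(\Lambda U_0)^\lambda$, the corrector equations \eqref{s6} cancel the time derivative of $U_0^\lambda$. The residuals of $U_{\rm in}$ in the momentum and heat equations are therefore
$$
f_{\rm in}=\rho\,\partial_t(\lambda Lv_1^\lambda)\,,\qquad H_{\rm in}=\lambda^2L^2Q(U_1^\lambda)-c_0\partial_t(\lambda L\theta_1^\lambda)\,.
$$
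We have $\partial_t(\lambda LU_1^\lambda)=L(1-L)U_1^\lambda+L^2(\Lambda U_1)^\lambda$ and $U_1\in X_{5/4}$. Hence, for $r\le3\sqrt\lambda$,
$$
r|f_{\rm in}|+\ell^2|H_{\rm in}|\le C'L^2(\ell/\lambda)^{5/4}\le C'L^2\lambda^{-5/8}.
$$
For $\sqrt\lambda/2\le r\le3\sqrt\lambda$, the same formulas and \eqref{s5} yield
$$
|Y|_\sharp\le C'L\lambda^{-5/8},\qquad r|\partial_tv_Y|+r^2|\partial_t\theta_Y|\le C'L^2\lambda^{-5/8}.
$$
Subtracting the equations for $U_\infty$ from those for $U_{\rm in}$, we find that $r|\Div\Sigma(Y)|+r^2|\Div\nabla\theta_Y|\le C'L^2\lambda^{-5/8}$ in this region as well. There, $U_a=U_\infty+\chi_{\sqrt\lambda}Y$ and $r^2|\partial_t\chi_{\sqrt\lambda}|\le CL$. By the product rule, the expression to be estimated is thus at most $C'L^2\lambda^{-5/8}$ for all $r\le3\sqrt\lambda$. This is $o(1)\Wcal$, because $\Wcal\ge C^{-1}L^{-1/2}\lambda^{-2/3}$ for such $r$.

For $2\sqrt\lambda<r<1$, all residuals vanish. For $r\ge1$, $U_a$ and $F_a$ do not depend on $t$, and the residuals are bounded in the stated norms by $C\le C\Wcal$.
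\end{proof}

\subsection{Estimate 2: the temperature correction}

We look for an exact solution in the form
\be{b0}
\theta=\theta_a+\vt\,,\qquad v=v_a+k+w\,,\qquad u=\int_0^tv\dd t'.
\ee
The three corrections will be determined by one unknown function $H$ with finite norm
$$
\|H\|=\operatorname*{ess\,sup}_{\Omega\times(0,T)}\ \ell^2|H|/\Wcal\,.
$$
Let $\vt$ be the variational solution of the Neumann problem
\be{b1}
c_0\vt_t-\Div\nabla\vt+M\chi_R\,\ell^{-2}\vt=H\,,\qquad\vt(0)=0\,.
\ee
The damping term is artificial. It will be produced by the velocity $k$ in Subsection \ref{vel}.

We have $R^{-2}+\chi_R\ell^{-2}\ge\ell^{-2}$. By \eqref{c3}, the function $2M^{-1}\|H\|\exp(Mt/(c_0R^2))\,\Wcal$ is therefore a supersolution of \eqref{b1} with right hand side $|H|$, provided $M$ is large. Since $T=o(1)$, we obtain
\be{b2}
|\vt|\le4M^{-1}\|H\|\Wcal\,,\qquad|c_0\vt_t-\Div\nabla\vt|\le5\|H\|\ell^{-2}\Wcal\,.
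\ee
We extend $\vt$ by zero to $t<0$, absorb $c_0$ in the time variable, and use two local estimates on backward parabolic cylinders, recalling that $\Wcal$ is nondecreasing in $t$. On cylinders of radius $\delta d$, the boundary is uniformly smooth. If $M\delta^2\le1$, then the gradient estimate for the heat equation gives
\be{b3}
\loc\vt+\delta d\,|\nabla\vt|\le C(M^{-1}+\delta^2)\|H\|\Wcal\le CM^{-1}\|H\|\Wcal\,.
\ee

On cylinders of radius $r/2$ we use convexity instead. Intersections of a convex domain with balls satisfy the volume doubling property and the Poincar\'e inequality with absolute constants \cite{beb}. By \cite{stu}, the parabolic Harnack inequality for the Neumann problem then holds with an absolute constant. Consequently, the oscillation of a solution decreases by a fixed factor from a cylinder of radius $s$ to a proportionally smaller one, up to an error $Cs^2$ times the supremum of the right hand side. Iteration gives a H\"older estimate with an absolute exponent $\alpha\in(0,1)$. The spherical sections of $\Kcal$ have diameter at most $C\delta r$, so that \eqref{b2} implies
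\be{b4}
|\vt-\mean\vt|\le C\delta^\alpha\|H\|\Wcal\quad\mbox{for }r\le1\,.
\ee

\subsection{Estimate 3: the velocity corrections}\label{vel}

For the explicit hot spot, the derivative of the heat production with respect to the strain rate is $N_*=2\BB_{\hx}\nas v_*^\lambda-\theta_*^\lambda\beta_{\hx}$. For $r\le2$ we have $v_*^\lambda=3\ell^{-2}x$, and the components of the radial tensor $N_*$ are $3(3\lambda+r)\ell^{-3}$ and $3(5\lambda+3r)\ell^{-3}$. For $z=z(r,t)$ we thus get
$$
N_*:\nas(zx)=\frac{3(3\lambda+r)}{\ell^3}\,(rz_r+az)\,,\qquad a=\frac{13\lambda+7r}{3\lambda+r}\in[4,7]\,.
$$
We define $k=\chi_1zx$, where
\be{b5}
z(r,t)=\int_0^r\exp\Big(-\int_s^ra\,\frac{\mathrm ds'}{s'}\Big)G(s,t)\,\frac{\mathrm ds}s\,,\qquad G=-\frac{M\chi_R\,\ell\,\mean\vt}{3(3\lambda+r)}\,.
\ee
Then $rz_r+az=G$, that is,
\be{b6}
N_*:\nas k=-M\chi_R\,\ell^{-2}\mean\vt\quad\mbox{for }r\le1\,.
\ee
By \eqref{b3} we have $\loc G\le C\|H\|\Wcal$, and $G=0$ for $r\ge2R$. The exponential in \eqref{b5} is at most $(s/r)^4$, and $\Wcal(s)\le(r/s)^{3/2}\Wcal(r)$ for $s\le r$. It follows that
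\be{b7}
\loc{\nabla k}\le C\min\{1,R/r\}\,\|H\|\Wcal\,.
\ee

The last correction $w$ restores the condition of zero tangential stress. For each $t$, let it solve the problem
\be{b8}
\Div(\BB\nas w+F)=(\delta d)^{-2}w\,,\qquad F=F_a+(\theta_c-\vt)\beta+(\BB-\BB_{\hx})\nas k+\AA\nas u
\ee
of Lemma \ref{l1}\,(iii). Here $u$ depends on $w$ through \eqref{b0}. By \eqref{c3} and \eqref{c4}, however, time integration maps fields with $\loc{\,\cdot\,}\le\Wcal$ or $\loc{\,\cdot\,}\le\ell^{-2}$ to fields with $\loc{\,\cdot\,}\le o(1)\Wcal$. For small $\lambda_0$, the contraction principle thus gives a unique solution of \eqref{b8} for which $\loc{\nabla w}/\Wcal$ is bounded. It has the form $w=w^0+w^1$, with $w^0$ independent of $H$ and $w^1$ linear in $H$. By Lemmas \ref{l1} and \ref{l3} and by \eqref{s0}, \eqref{a2}, \eqref{b3}, \eqref{b7}, we have
\be{b9}
\loc{\nabla w^0}+\frac{\loc{w^0}}{\delta d}\le C\Wcal\,,\qquad\loc{\nabla w^1}+\frac{\loc{w^1}}{\delta d}\le C(M^{-1}+\delta)\|H\|\Wcal\,.
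\ee

\subsection{Solution of the heat equation}

Put $N_a=2\BB\nas v_a-\theta_a\beta$. Expanding $Q(v,\theta)-Q(U_a)$ and using \eqref{b1}, we see that the equation $c_0\theta_t=\Div\nabla\theta+Q(v,\theta)$ is equivalent to $H=\Tcal(H)$, where
\be{f1}
\begin{split}
\Tcal(H)={}&H_a+M\chi_R\,\ell^{-2}(\vt-\mean\vt)+\big(N_a:\nas k+M\chi_R\,\ell^{-2}\mean\vt\big)\\
&+N_a:\nas w-\vt\beta:\nas v+\BB\nas(k+w):\nas(k+w)\,.
\end{split}
\ee
For $H=0$ we have $\vt=0$, $k=0$, and $w=w^0$. Hence $\|\Tcal(0)\|\le C_0$, with $C_0$ depending only on $\omega$. On the ball $\|H\|\le2C_0$ we have
\be{f2}
M|\vt|+|\nabla k|+|\nabla w|\le C\Wcal\,,\qquad|\nabla v|+|N_a|\le C\ell^{-2}.
\ee
We estimate the Lipschitz constants of the terms in \eqref{f1} on this ball.
\begin{itemize}
\item The second term contributes $CM\delta^\alpha$ by \eqref{b4}.
\item The third term equals $(N_a-N_*):\nas k$ for $r\le1$ by \eqref{b6}, and $N_a:\nas k$ for $r>1$. By \eqref{s0}, \eqref{a2}, and \eqref{b7}, it contributes $C(\delta+R)$.
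\item The fourth and fifth terms contribute $C(M^{-1}+\delta)$ by \eqref{b2}, \eqref{b7}, \eqref{b9}, and \eqref{f2}.
\item The last term contributes $C(R^{1/2}+M^{-1}+\delta)$, because $\ell^2\Wcal\min\{1,R/r\}\le CR^{1/2}$ for $\lambda_0\le R$.
\end{itemize}
The Lipschitz constant of $\Tcal$ is thus at most $C(M^{-1}+R^{1/2}+M\delta^\alpha)$. We fix $M$ and $R$, and then $\delta_0$, so that it does not exceed $1/2$ for $\delta\le\delta_0$. All these choices depend only on $\omega$. For every sufficiently small $\lambda_0$, the mapping $\Tcal$ then has a fixed point in the ball.

With this $H$, the functions \eqref{b0} satisfy the heat equation and the Neumann condition exactly. If $M$ has been taken large enough, then \eqref{a2}, \eqref{c3}, and \eqref{f2} also give
\be{f3}
C^{-1}\ell^{-2}\le\theta\le C\ell^{-2}.
\ee

\subsection{Estimate 4: the force}

By \eqref{b8}, the stress \eqref{e1} can be written as
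$$
\sigma=(\Sigma(U_a)-F_a)+\BB_{\hx}\nas k+(\BB\nas w+F)\,.
$$
The equation $\rho v_t=\Div\sigma+g$ therefore holds if we define
\be{g1}
g=f_a-\Div(\BB_{\hx}\nas k)-(\delta d)^{-2}w+\rho(k_t+w_t)\,.
\ee
By \eqref{r1}, we have $\Div(\BB_{\hx}\nas k)=(S_r+4S/r)\hx$ with $S=\chi_1(G-(a+1)z)+rz\,\partial_r\chi_1$. This involves only one derivative of $\vt$. By Lemma \ref{l3}, \eqref{b3}, and \eqref{b9}, the first three terms of \eqref{g1} are bounded by $C'\Wcal/d$. Denoting by $\|\cdot\|_{L^2}$ the norm in $L^2(\Omega\times(0,T))$, we see from \eqref{c5} that their norms are $o(1)$.

It remains to estimate the time derivatives. We test \eqref{b1} with $d^2\vt_t$ on $(0,T')$ and let $T'\nearrow T$. By \eqref{b2} and \eqref{b3},
$$
\|d\,\vt_t\|_{L^2}\le C'\big(\|\nabla\vt\|_{L^2}+\|d\,\ell^{-2}\Wcal\|_{L^2}\big)\le C'\|\Wcal/d\|_{L^2}=o(1)\,.
$$
The function $z_t$ is given by the integral in \eqref{b5} with $G$ replaced by $G_t-a_tz$, and
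$$
|G_t-a_tz|\le C'\big(|\mean{\vt_t}|+L\Wcal/\ell\big)\,.
$$
By Hardy's inequality, the operator $G\mapsto\int_0^r(s/r)^4G\dd s/s$ is bounded in $L^2(r^4\dd r)$. Using also \eqref{c5}, we get
$$
\|k_t\|_{L^2}+\|d\,\nabla k_t\|_{L^2}\le C'\big(\|d\,\vt_t\|_{L^2}+\|L\Wcal\|_{L^2}\big)=o(1)\,.
$$
Finally, we apply the $L^2$ bound of Lemma \ref{l1} to difference quotients in time of \eqref{b8}. Since $d|\partial_tF_a|+d|\nabla v|\le C\Wcal/d$, we obtain
$$
\|w_t\|_{L^2}\le C\|d\,F_t\|_{L^2}\le C'\big(\|\Wcal/d\|_{L^2}+\|d\,\vt_t\|_{L^2}+\|d\,\nabla k_t\|_{L^2}\big)=o(1)\,.
$$
Altogether, $\|g\|_{L^2}=o(1)$.

\subsection{The limit as $t\nearrow T$}

We choose $\lambda_0$ so small that $T$ and $\|g\|_{L^2}$ are less than $\eta$ in the original variables. The initial data $u^1=v_a(0)+w(0)\in V$ and $\theta^0=\theta_a(0)$ are Lipschitz, and $\inf\theta^0>0$.

On each interval $(0,T')$ with $T'<T$, the functions $\theta$ and $\nabla v$ are bounded, and $v_t$, $\theta_t$, $\nabla\theta$ are square integrable. A point has zero capacity, so that the test functions in the definition of $\Div$ are dense in $V$ and in $W^{1,2}(\Omega)$, respectively. Hence $(u,\theta)$ is a weak solution on $(0,T')$. By Proposition \ref{p2} it is the only one, which proves (i).

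By \eqref{f3} we have $\sup_\Omega\theta\asymp\lambda^{-2}$. For $r\le\lambda$, the inequality $|\nas v_*^\lambda|\ge3\ell^{-2}$ together with \eqref{a2} and \eqref{f2} gives
$$
|\nas v|\ge(3-C\delta-C\ell^{1/2})\,\ell^{-2}\ge\ell^{-2}.
$$
Combining this with the upper bound in \eqref{f2}, we get $\io|\nas v|^2\dd x\asymp1/\lambda$, which proves (ii).

A weak solution on $(0,T)$ would coincide with $(u,\theta)$ by (i), and its strain rate would be square integrable over $\Omega\times(0,T)$. This is impossible, since
$$
\int_0^T\frac{\mathrm dt}{\lambda(t)}=\int_0^{\lambda_0}\frac{\mathrm d\lambda}{\lambda\log(1/\lambda)}=\infty\,.
$$
Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{pt2}

We repeat the construction within the class of radial fields. The number $\delta$ is now only a small parameter in the norm $\loc{\,\cdot\,}$ and in \eqref{b8}. By \eqref{scal}, we may assume that $\kappa=1$, $\theta_c\le1$, and that the radius of $\Omega$ exceeds $5$.

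By \eqref{r3}, the pair $U_0=U_*$ is stationary in $\real^3$, and \eqref{s5} holds with $U_\infty=(3x/r^2,9/r^2)$ by inspection. A radial corrector $U_1$ is provided by the radial part of the proof of Lemma \ref{l2}. Lemma \ref{l1}\,(iii) holds with the same proof for $\BB=\BB_{\hx}$ and the boundary condition $w=0$, the vector test functions now vanishing on $\partial\Omega$. By uniqueness, it maps radial data to radial solutions.

Since $\AA$ is isotropic, all fields in Section \ref{pt1} are radial whenever $H$ is. The terms containing $\BB-\BB_{\hx}$ or $\vt-\mean\vt$ vanish, and the other estimates are unchanged. We have $v_a=k=w=0$ on $\partial\Omega$, so that the solution is clamped. Finally, the proof of Proposition \ref{p2} requires of $\BB$ and $\beta$ only that they be bounded and that $\BB$ be symmetric and uniformly positive definite. Statements (i)--(iii) follow as before. \qed

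\end{document}
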